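\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sch}{{\mathscr S}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Quasimodes at degenerate potential wells]{A short construction of quasimodes at degenerate potential wells}
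\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Becker and Wittsten on quasimodes for $2\times2$ semiclassical systems whose eigenvalues meet at the bottom of a potential well. It consists of Taylor's formula, one algebraic recursion used at most twice, and Borel summation.
We also correct the description of the leading amplitudes at resonant levels, which fails as originally stated for the Timmel--Mele model of strained moir\'e lattices.
\end{abstract}
\maketitle

\section{Introduction}

Two sheets of graphene placed on each other with a small mismatch form a {\it moir\'e pattern}, whose period is much longer than that of either sheet. If the mismatch comes from strain, the pattern can be one-dimensional. Timmel and Mele \cite{TM} proposed models for this situation and found weakly dispersive bands near zero energy. Becker and Wittsten \cite{BW} studied these bands in the chiral limit, with the inverse moir\'e length as semiclassical parameter. They reduced the square of the Hamiltonian to a $2\times2$ system with a potential well, and their main result \cite[Theorem 1.3]{BW} provides quasimodes to all orders at such a well. The purpose of this article is to prove that result by elementary means.

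For scalar operators, expansions at the bottom of a well go back to Simon \cite{Simon}, Helffer--Sj\"ostrand \cite{HS} and Helffer--Robert \cite{HR}. Klein and Schwarz \cite{KS} gave a formal construction which covers multiple eigenvalues of the approximating oscillator. Ludewig and Rosenberger \cite{LR} extended it to Schr\"odinger operators on vector bundles with scalar principal symbol. For $2\times2$ systems, Bohr--Sommerfeld rules at energies away from an eigenvalue crossing are derived in \cite{BFW}. Here, as in \cite{BW}, the crossing is allowed to be at the bottom of the well.

We write $z$ for a point of $T^*\RR$, and $S_\nu=S(\langle z\rangle^\nu)$ for the class of symbols all of whose derivatives are $\OO(\langle z\rangle^\nu)$; see Section \ref{sec:pdo} for notation.

\begin{defi}\label{def:well}
Let $P(x,\xi;h)$ take values in the Hermitian $2\times2$ matrices, and let $P\sim\sum_{k\ge0}h^kP_k$ in $S_\nu$ for some $\nu\ge0$. We say that $P$ has a {\it potential well} at $z_0=(0,\xi_0)$ if, for some $\omega>0$,
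\begin{equation}\label{eq:well}
P_0(x,\xi)=((\xi-\xi_0)^2+\omega^2x^2)\id_2+\OO(|(x,\xi)-z_0|^3).
\end{equation}
The well is {\it degenerate} if $P_0$ is not scalar in any neighborhood of $z_0$.
\end{defi}

The operators in \cite{BW} are self-adjoint, with expansions in $S(1)$ or in the Kohn--Nirenberg class $S^2$. Both cases are included by taking $\nu=2$. The lower bounds on $P_0$ and $P^w$ assumed there will not be needed. After a constant unitary change of basis we have $P_1(z_0)=\diag(\mu_1,\mu_2)$ with $\mu_1,\mu_2\in\RR$.

The unitary map $Uv(x)=h^{-1/4}e^{i\xi_0x/h}v(h^{-1/2}x)$ gives the normal form of \cite[(1.5)--(1.6)]{BW}:
\begin{equation}\label{eq:T}
P^w(x,hD)\,U=U\,T^w(y,D),\qquad T(y,\eta)=P(h^{1/2}y,\xi_0+h^{1/2}\eta;h).
\end{equation}
The leading term of $T/h$ is
\begin{equation}\label{eq:T0}
T_0(y,\eta)=(\eta^2+\omega^2y^2)\id_2+\diag(\mu_1,\mu_2).
\end{equation}
Let $\varphi_n=\phi_n(y)e^{-\omega y^2/2}$, $n\in\NN_0$, be the normalized Hermite functions for $D^2+\omega^2y^2$, so that $\phi_n$ is a real polynomial of degree $n$ with positive leading coefficient. The eigenfunctions and eigenvalues of $T_0^w$ are
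\[
\Phi_n^{(1)}=(\varphi_n,0),\qquad \Phi_n^{(2)}=(0,\varphi_n),\qquad e_n^{(j)}=(2n+1)\omega+\mu_j .
\]
Each eigenvalue is simple or double, and double ones occur only in the {\it resonant} case $\mu_1-\mu_2\in2\omega\ZZ$.

\begin{thm}\label{thm:main}
Let $P$ have a potential well at $(0,\xi_0)$, with $P_1(0,\xi_0)=\diag(\mu_1,\mu_2)$. Then \eqref{eq:T} holds. For every $n\in\NN_0$ and $j\in\{1,2\}$ there are $v=v^{(j)}(n)\in\Sch(\RR;\CC^2)$ and $\lambda=\lambda^{(j)}(n)\in\RR$, defined for $0<h<1$, such that for all $\ell\in\NN_0$
\begin{gather}
(T^w-\lambda)v=\OO_\Sch(h^{\ell+3/2}),\label{eq:qm}\\
v=\sum_{i=0}^{2\ell}h^{i/2}v_i(y)e^{-\omega y^2/2}+\OO_\Sch(h^{\ell+1/2}),\qquad
\lambda=h\sum_{i=0}^{2\ell}h^{i/2}\lambda_i+\OO(h^{\ell+3/2}).\label{eq:exp}
\end{gather}
Here the $\CC^2$-valued polynomials $v_i$ and the real numbers $\lambda_i$ do not depend on $h$ or $\ell$, and $\lambda_0=(2n+1)\omega+\mu_j$. The leading terms $v_0e^{-\omega y^2/2}$ are as follows.
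\begin{enumerate}
\item[(i)] If $e_n^{(j)}$ is simple, the leading term of $v^{(j)}(n)$ is $\Phi_n^{(j)}$.
\item[(ii)] If $e_n^{(1)}=e_{n'}^{(2)}$, the leading terms of $v^{(1)}(n)$ and $v^{(2)}(n')$ form an orthonormal basis of the eigenspace. They are $\Phi_n^{(1)}$ and $\Phi_{n'}^{(2)}$ whenever this is possible, that is, whenever some solution of \eqref{eq:qm} for all $\ell$ converges in $L^2$ to one of these two functions as $h\to0$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} differs from \cite[Theorem 1.3]{BW} in one conclusion. The last sentence of that theorem asserts that the leading term is always $\Phi_n^{(j)}$. {\it At double eigenvalues this assertion is false in general}, as Proposition \ref{prop:TM} below shows. By (i) and (ii), we obtain it in every case in which it is true. All the other conclusions are proved as stated.

The proof in \cite{BW} follows Simon and passes through the true spectrum of an auxiliary operator. It uses the min-max principle, analytic Fredholm theory, a phase space IMS formula and the sharp G\aa rding inequality for systems, and then expands Riesz projections and Gram matrices. This also identifies the low-lying eigenvalues of the auxiliary operator, which Theorem \ref{thm:main} does not ask for and which we do not reprove. The closest formal method, that of \cite{KS,LR}, solves an eikonal equation, defines an inner product by stationary phase, and expands spectral projections in powers of $h^{1/2}$.

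None of these steps is needed here. The Taylor coefficients of $T^w$ act on polynomials times a Gaussian. On that space we run the Rayleigh--Schr\"odinger recursion, allowing the ``eigenvalue'' to be a matrix $M$ of size at most two. If $M$ is scalar, we are done. If not, its first non-scalar coefficient has simple eigenvalues, and we run the same recursion on $M$.

Both ideas are classical in perturbation theory. The recursion is the one for Bloch's wave operator and effective Hamiltonian \cite{Bloch}; see \cite{BDPT} for a recent account. Passing to the first non-scalar coefficient is Kato's reduction process \cite[Chapter II, \S2.3]{Kato}; see also \cite{HC,HP}. The rescaling is taken from \cite{BW}, and a recursion with scalar eigenvalue appears in \cite[Proposition 3.3]{BW} under hypotheses which exclude the moir\'e models. Our contribution is to show that these tools suffice for the whole theorem, and to determine the leading terms.

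Periodization, as in \cite[Corollary 1.4]{BW}, gives quasimodes on $\TT=\RR/\ZZ$.

\begin{corr}\label{cor:circle}
Suppose in addition that $P$ is $1$-periodic in $x$. Let $v,\lambda$ be as in Theorem \ref{thm:main} and set $u(x)=\sum_{k\in\ZZ}(Uv)(x-k)$. Then $\|u\|_{L^2(\TT)}=1+\OO(h^{1/2})$, $\WF_h(u)=\{(0,\xi_0)\}$, and
\[
(P^w(x,hD)-\lambda)u=\OO_{L^2(\TT)}(h^{\ell+3/2}),\qquad \ell\in\NN_0.
\]
\end{corr}

\subsection{The low-energy model}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $w_1>0$, and put
\begin{gather*}
f(x)=w_1(1-\cos2\pi x),\qquad g(x)=\sqrt3\,w_1\sin2\pi x,\\
D_{\mathrm c}=hD_x-f\sigma_2+ig\sigma_3 .
\end{gather*}
The operator $D_{\mathrm c}D_{\mathrm c}^*$ is the block of the squared chiral Timmel--Mele Hamiltonian, at zero quasimomentum, that is studied in \cite[\S4.1]{BW}.

\begin{prop}\label{prop:TM}
The operator $P^w=D_{\mathrm c}D_{\mathrm c}^*$ satisfies all hypotheses of \cite[Theorem 1.3]{BW}, with a degenerate well at $(0,0)$ and $\omega=2\pi\sqrt3\,w_1$. For $n\ge1$ we have $e_n^{(1)}=e_{n-1}^{(2)}=2n\omega$, and the two quasimodes at this level satisfy
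\[
\lambda_\pm=2n\omega h\pm\frac{2\pi n}{\sqrt3}\sqrt{2n\omega}\;h^{3/2}+\OO(h^2),\qquad
v_\pm=\frac{(\varphi_n,\mp\varphi_{n-1})}{\sqrt2}+\OO_\Sch(h^{1/2}).
\]
There are no $v(h)\in\Sch$ and $\lambda(h)\in\CC$ such that $\|(T^w-\lambda)v\|_{L^2}=o(h^{3/2})$ and $v$ converges in $L^2$ to $\Phi_n^{(1)}$ or to $\Phi_{n-1}^{(2)}$.
\end{prop}

The applications to moir\'e lattices in \cite[Theorems 1.5 and 1.6]{BW} do not specify the leading amplitudes, so they are not contradicted by this example.

\subsection*{Outline of the article}
Section \ref{sec:pdo} fixes notation and records Taylor's formula for symbols. Theorem \ref{thm:main} and Corollary \ref{cor:circle} are proved in Section \ref{sec:wells}; the core of the argument is \S\ref{ss:formal}. Section \ref{sec:TM} contains the computation behind Proposition \ref{prop:TM}. Two standard facts about Schwartz functions are proved in Appendix \ref{sec:aux}.

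\section{Symbols and Weyl quantization}\label{sec:pdo}

\subsection*{Notation}
Throughout, $t=h^{1/2}\in(0,1)$, $D=-i\partial$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For a Fr\'echet space $X$, we write $\OO_X(t^N)$ for $t^N$ times a bounded family in $X$. The space $S_\nu$ has the seminorms $\sup\langle z\rangle^{-\nu}|\partial^\alpha q(z)|$. The relation $P\sim\sum h^kP_k$ in $S_\nu$ means that $P_k\in S_\nu$ and $P-\sum_{k<N}h^kP_k=\OO_{S_\nu}(h^N)$ for every $N$.

The Weyl quantization of $q\in S_\nu$ is
\[
q^w(x,hD)u(x)=\frac1{2\pi h}\iint e^{i(x-x')\xi/h}q\Big(\frac{x+x'}2,\xi\Big)u(x')\,dx'\,d\xi .
\]
In the variable $y$ we always quantize with $h=1$. We use the following basic properties \cite[Chapter 4]{Zworski}. The operator $q^w$ is continuous on $\Sch$ and on $\Sch'$. It is symmetric on $\Sch$ if $q$ is Hermitian, and it is a differential operator with polynomial coefficients if $q$ is a polynomial. The continuity is uniform (Lemma \ref{lem:schwartz}):
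\begin{equation}\label{eq:cont}
q=\OO_{S_\nu}(t^N),\quad v=\OO_\Sch(t^{N'})\quad\Longrightarrow\quad q^w(y,D)v=\OO_\Sch(t^{N+N'}).
\end{equation}

A point $\rho\in T^*\TT$ lies outside $\WF_h(u)$ if $q^w(x,hD)u=\OO_{L^2(\TT)}(h^\infty)$ for some scalar $q\in S_0$ which is independent of $h$, $1$-periodic in $x$, and nonzero at $\rho$.

\begin{lemm}\label{lem:taylor}
For $N\in\NN_0$, and uniformly for $q$ in a bounded subset of $S_\nu$,
\[
q(z_0+tz)=\sum_{|\alpha|<N}t^{|\alpha|}\,\partial^\alpha q(z_0)\frac{z^\alpha}{\alpha!}+\OO_{S_{\nu+N}}(t^N).
\]
\end{lemm}

\begin{proof}
For $0\le\tau\le1$ we have $\langle z_0+\tau z\rangle\le C\langle z\rangle$, so $q(z_0+\tau z)$ is bounded in $S_\nu$. This is the case $N=0$. For $N\ge1$ it shows that the Taylor remainder
\[
t^N\sum_{|\alpha|=N}\frac{N}{\alpha!}\,z^\alpha\int_0^1(1-s)^{N-1}(\partial^\alpha q)(z_0+stz)\,ds
\]
is $\OO_{S_{\nu+N}}(t^N)$.
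\end{proof}

\section{Construction of the quasimodes}\label{sec:wells}

In this section $P$ satisfies the assumptions of Theorem \ref{thm:main}.

\subsection{Rescaling}

\begin{prop}\label{prop:normal}
Identity \eqref{eq:T} holds. There are Hermitian matrix polynomials $T_k(y,\eta)$, independent of $h$ and with $T_0$ given by \eqref{eq:T0}, such that
\begin{equation}\label{eq:Texp}
h^{-1}T=\sum_{k<N}t^kT_k+\OO_{S_{\nu+N+2}}(t^N),\qquad N\in\NN_0.
\end{equation}
\end{prop}

\begin{proof}
To get \eqref{eq:T}, substitute $x=ty$, $x'=ty'$, $\xi=\xi_0+t\eta$ in the integral defining $P^wUv$. Next, write $P=\sum_{2i<N+2}t^{2i}P_i+\OO_{S_\nu}(t^{N+2})$. Apply Lemma \ref{lem:taylor} to $P_i$ with order $N+2-2i$, and to the remainder with order $0$. With $z=(y,\eta)$ this gives
\[
T=\sum_{k<N+2}t^kQ_k+\OO_{S_{\nu+N+2}}(t^{N+2}),\qquad Q_k=\sum_{2i+|\alpha|=k}\partial^\alpha P_i(z_0)\frac{z^\alpha}{\alpha!}.
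\]
The $Q_k$ are Hermitian. By \eqref{eq:well} we have $Q_0=Q_1=0$ and $Q_2=T_0$, so we take $T_k=Q_{k+2}$.
\end{proof}

\subsection{Passage to the circle}
We first deduce the corollary from the theorem.

\begin{proof}[Proof of Corollary \ref{cor:circle}]
For $\psi\in\Sch$ let $\mathcal P\psi=\sum_{k\in\ZZ}(U\psi)(\,\cdot-k)$. If $\psi$ is bounded in $\Sch$, then $|U\psi(x)|\le C_Nt^{N-1/2}|x|^{-N}$ for every $N$. Hence the $L^2$ norm of $U\psi$ outside $[-\frac12,\frac12]$ is $\OO(h^\infty)$, and so is the sum of the terms with $k\ne0$ on that interval. Therefore
\begin{equation}\label{eq:pernorm}
\|\mathcal P\psi\|_{L^2(\TT)}=\|\psi\|_{L^2(\RR)}+\OO(h^\infty).
\end{equation}
The series $\mathcal P\psi$ converges in $\Sch'$ and $P^w$ commutes with integer translations, so $(P^w-\lambda)u=\mathcal P(T^w-\lambda)v$ by \eqref{eq:T}. The two $L^2$ estimates follow from \eqref{eq:pernorm} with $\psi=v$ and $\psi=h^{-\ell-3/2}(T^w-\lambda)v$.

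In the same way, a periodic scalar $q\in S_0$ satisfies $q^wu=\mathcal P\tilde q^{\,w}v$, where $\tilde q(z)=q(z_0+tz)$. By Lemma \ref{lem:taylor}, \eqref{eq:cont} and \eqref{eq:pernorm}, the norm $\|q^wu\|_{L^2(\TT)}$ tends to $|q(z_0)|$, and it is $\OO(h^\infty)$ if $q$ vanishes near $z_0$. Thus $\WF_h(u)=\{z_0\}$.
\end{proof}

\subsection{Formal eigenvectors}\label{ss:formal}
In this subsection $t$ is a formal variable, and adjoints of power series are taken term by term.

\begin{lemm}\label{lem:recursion}
Let $A=\sum_{k\ge0}t^kA_k$, where the $A_k$ are linear maps of a complex inner product space $E$ into itself. Assume that $E$ is the linear span of an orthonormal family of eigenvectors of $A_0$. Let $W_0:\CC^m\to E$ be an isometry onto $\ker(A_0-e)$. Then there are linear maps $W_k:\CC^m\to E$, $k\geq1$, and $m\times m$ matrices $M_k$ such that $W=\sum_{k\ge0}t^kW_k$ and $M=\sum_{k\ge0}t^kM_k$ satisfy
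\begin{equation}\label{eq:AWWM}
AW=WM,\qquad M_0=e\id_m,\qquad M_1=W_0^*A_1W_0 .
\end{equation}
\end{lemm}

\begin{proof}
Define $\Gamma:E\to E$ on an eigenvector of $A_0$ with eigenvalue $e'$ as multiplication by $(e'-e)^{-1}$ if $e'\ne e$, and by $0$ if $e'=e$. Then $(A_0-e)\Gamma=1-W_0W_0^*$. With $M_0=e\id_m$, the equation $AW=WM$ holds at order $t^0$. At order $t^k$, $k\ge1$, it reads
\[
(A_0-e)W_k=W_0M_k-F_k,\qquad F_k=\sum_{i=1}^kA_iW_{k-i}-\sum_{i=1}^{k-1}W_{k-i}M_i .
\]
Since $F_k$ involves only earlier coefficients, we solve this by setting
\[
M_k=W_0^*F_k,\qquad W_k=-\Gamma F_k .\qedhere
\]
\end{proof}

Let $\mathcal E\subset L^2(\RR;\CC^2)$ be the space of $\CC^2$-valued polynomials times $e^{-\omega y^2/2}$. It is the linear span of the $\Phi_n^{(j)}$. Each $T_k^w$ is a symmetric differential operator with polynomial coefficients, so it preserves $\mathcal E$. From now on we let
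\[
A=\sum_{k\ge0}t^kT_k^w,
\]
and we fix an eigenvalue $e$ of $T_0^w$, of multiplicity $m\le2$. Let the columns of $W_0$ be the functions $\Phi_n^{(j)}$ with $e_n^{(j)}=e$, ordered by $j$. Let $W$ and $M$ be given by Lemma \ref{lem:recursion} with $E=\mathcal E$.

\begin{prop}\label{prop:formal}
There are an orthonormal basis $(c_j)_{j=1}^m$ of $\CC^m$, series $\psi_j=W_0c_j+\OO(t)$ with coefficients in $\mathcal E$, and series $\Lambda_j=e+\OO(t)$ with real coefficients, such that
\[
A\psi_j=\Lambda_j\psi_j .
\]
More precisely, one of the following holds.
\begin{enumerate}
\item[(a)] Every $M_k$ is a real multiple of the identity, and $(c_j)$ is the standard basis.
\item[(b)] There is a first coefficient $M_r$ which is not a real multiple of the identity. Then $m=2$, the matrix $M_r$ is Hermitian, and $(c_j)$ may be any orthonormal eigenbasis of $M_r$. Moreover, $M_rc_j=b_jc_j$, where $b_j$ is the coefficient of $t^r$ in $\Lambda_j$.
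\end{enumerate}
\end{prop}

\begin{proof}
In case (a), take $\psi_j=Wc_j$ and let $\Lambda_j$ be the scalar series $M$.

In case (b) we have $r\ge1$ and
\begin{equation}\label{eq:MaB}
M=a+t^rB,\qquad B=M_r+tM_{r+1}+\cdots,
\end{equation}
where $a$ is a real scalar polynomial in $t$ of degree less than $r$. The series $G=W^*W=\id_m+\OO(t)$ and $GM=W^*AW$ both have Hermitian coefficients, so $GM=M^*G$. By \eqref{eq:MaB} this gives $GB=B^*G$, and the constant term of this identity is $M_r=M_r^*$. Since $M_r$ is not a real multiple of the identity, it follows that $m=2$ and that $M_r$ has two simple eigenvalues $b_1,b_2$. Let $c_1,c_2$ be corresponding unit eigenvectors.

Now apply Lemma \ref{lem:recursion} to the series $B$ on $E=\CC^2$ and the simple eigenvalue $b_j$. We get a vector series $\gamma_j=c_j+\OO(t)$ and a scalar series $\beta_j=b_j+\OO(t)$ with $B\gamma_j=\beta_j\gamma_j$. Then $\psi_j=W\gamma_j$ satisfies
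\[
A\psi_j=WM\gamma_j=(a+t^r\beta_j)\psi_j,
\]
so we put $\Lambda_j=a+t^r\beta_j$. This series is real, since it is the quotient of the real series $\psi_j^*A\psi_j$ and $\psi_j^*\psi_j=1+\OO(t)$.
\end{proof}

\subsection{Summation and leading terms}
We return to $t=h^{1/2}$. Let $X^{[N]}$ denote the sum of the terms of degree less than $N$ in a formal series $X$. By \eqref{eq:Texp} and \eqref{eq:cont},
\begin{equation}\label{eq:approx}
h^{-1}T^wv=A^{[N]}v+\OO_\Sch(t^N)\qquad\text{if $v$ is bounded in $\Sch$.}
\end{equation}
The next lemma shows that in case (b) the leading terms are forced. It is needed only for the last sentences of Theorem \ref{thm:main} and Proposition \ref{prop:TM}.

\begin{lemm}\label{lem:forced}
Assume case {\rm(b)} of Proposition \ref{prop:formal}. Let $v(h)\in\Sch$ and $\lambda(h)\in\CC$ satisfy $\|(T^w-\lambda)v\|_{L^2}=o(h^{1+r/2})$, and let $v\to W_0c$ in $L^2$ with $c\ne0$. Then $c$ is an eigenvector of $M_r$.
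\end{lemm}

\begin{proof}
Let $V=W^{[r+1]}$. By \eqref{eq:AWWM}, \eqref{eq:MaB} and \eqref{eq:approx},
\[
h^{-1}T^wV=V(a+t^rM_r)+\OO_\Sch(t^{r+1}).
\]
Take inner products with $v$. Since $T^w$ is symmetric and $a+t^rM_r$ is Hermitian, we obtain $(a+t^rM_r-\lambda/h)V^*v=o(t^r)$. In other words, $(M_r-\zeta)V^*v\to0$ for the scalar $\zeta=t^{-r}(\lambda/h-a)$. As $V^*v\to c\ne0$, it follows that $\zeta$ converges and that $M_rc=(\lim\zeta)c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\psi,\Lambda)$ be one of the pairs in Proposition \ref{prop:formal}. Borel's lemma (Lemma \ref{lem:borel}) gives $v\in\Sch$ and $\lambda\in\RR$ such that
\[
v=\psi^{[N]}+\OO_\Sch(t^N),\qquad \lambda/h=\Lambda^{[N]}+\OO(t^N),\qquad N\in\NN_0.
\]
For $N=2\ell+1$ this is \eqref{eq:exp}. By \eqref{eq:approx},
\[
h^{-1}(T^w-\lambda)v=\big(A^{[N]}-\Lambda^{[N]}\big)\psi^{[N]}+\OO_\Sch(t^N).
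\]
The first term on the right is a polynomial in $t$ with coefficients in $\mathcal E$. It is divisible by $t^N$ because $A\psi=\Lambda\psi$. Hence $(T^w-\lambda)v=\OO_\Sch(t^{N+2})$, which for $N=2\ell+1$ is \eqref{eq:qm}.

We have thus constructed $m$ quasimodes for each eigenvalue $e$ of multiplicity $m$, with $\lambda_0=e$ and with leading terms the columns $W_0c_j$. We label them by the $m$ pairs $(n,j)$ with $e_n^{(j)}=e$, in order of increasing $j$. If $m=1$ we are in case (a), which proves (i). If $m=2$, the leading terms form an orthonormal basis of the eigenspace. They are $\Phi_n^{(1)},\Phi_{n'}^{(2)}$ in case (a), and also in case (b) if $M_r$ is diagonal, since we may then take the standard basis for $(c_j)$. If $M_r$ is not diagonal, neither standard basis vector is an eigenvector of $M_r$. By Lemma \ref{lem:forced}, no solution of \eqref{eq:qm} for all $\ell$ then converges to $\Phi_n^{(1)}$ or to $\Phi_{n'}^{(2)}$. This proves (ii).
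\end{proof}

\section{Mixed amplitudes in the chiral moir\'e model}\label{sec:TM}

\begin{proof}[Proof of Proposition \ref{prop:TM}]
Using $[g,hD]=ihg'$ and $[\sigma_3,\sigma_2]=-2i\sigma_1$, we find
\begin{equation}\label{eq:square}
D_{\mathrm c}D_{\mathrm c}^*=(hD-f\sigma_2)^2+g^2-2fg\sigma_1-hg'\sigma_3 .
\end{equation}
Its Weyl symbol is $P=P_0+hP_1$, where
\[
P_0=\xi^2+f^2+g^2-2f(\xi\sigma_2+g\sigma_1)\in S^2,\qquad P_1=-g'\sigma_3\in S^1 .
\]
We have $g=\omega x+\OO(x^3)$ and $f=\kappa x^2+\OO(x^4)$, with $\kappa=\pi\omega/\sqrt3$. So \eqref{eq:well} holds at $(0,0)$, and $(\mu_1,\mu_2)=(-\omega,\omega)$. The eigenvalues of $P_0$ are $(\sqrt{\xi^2+g^2}\pm f)^2$, so $P_0\ge0$ and the well is degenerate. By \eqref{eq:square} we also have $P^w\ge g^2-2fg\sigma_1-Ch$. Here $g^2-2fg\sigma_1$ is real, bounded, and equal to $\omega^2x^2\id_2+\OO(x^3)$. This is the remaining hypothesis \cite[(1.4)]{BW}.

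Fix $n\ge1$ and $e=2n\omega$, so that $W_0$ has the columns $\Phi_n^{(1)}$ and $\Phi_{n-1}^{(2)}$. Since $g'$ is even, $T_1$ is the cubic part of $P_0$:
\[
T_1=-2\kappa y^2(\eta\sigma_2+\omega y\sigma_1).
\]
Its diagonal vanishes. In terms of $\mathfrak a=\omega y+\partial_y$, the upper right entry of $T_1^w$ is $-\kappa(y^2\mathfrak a^*+\mathfrak a^*y^2)$. The Hermite functions satisfy
\[
\mathfrak a^*\varphi_{n-1}=\sqrt{2n\omega}\,\varphi_n,\qquad
\mathfrak a\varphi_n=\sqrt{2n\omega}\,\varphi_{n-1},\qquad
\|y\varphi_n\|^2=\frac{2n+1}{2\omega}.
\]
Hence \eqref{eq:AWWM} gives
\[
M_1=W_0^*T_1^wW_0=-\kappa\sqrt{2n\omega}\,\big(\|y\varphi_n\|^2+\|y\varphi_{n-1}\|^2\big)\sigma_1
=-\frac{2\pi n}{\sqrt3}\sqrt{2n\omega}\;\sigma_1 .
\]
We are therefore in case (b) of Proposition \ref{prop:formal} with $r=1$, and $M_1$ has the eigenvectors $2^{-1/2}(1,\mp1)$. This gives the formulas for $\lambda_\pm$ and $v_\pm$. The last assertion follows from Lemma \ref{lem:forced}, since neither $(1,0)$ nor $(0,1)$ is an eigenvector of $\sigma_1$.
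\end{proof}

\appendix

\section{Two standard lemmas}\label{sec:aux}

For completeness we prove the two analytic facts used above.

\begin{lemm}\label{lem:schwartz}
If $q$ is bounded in $S_\nu$ and $v$ is bounded in $\Sch$, then $q^w(y,D)v$ is bounded in $\Sch$.
\end{lemm}

\begin{proof}
Take an integer $L$ with $2L>\nu+1$. Integration by parts gives
\[
q^wv(y)=\frac1{2\pi}\iint e^{i(y-s)\eta}\langle\eta\rangle^{-2L}(1-\partial_s^2)^L\Big[q\Big(\frac{y+s}2,\eta\Big)v(s)\Big]\,ds\,d\eta .
\]
The integrand is $\OO(\langle y\rangle^\nu\langle\eta\rangle^{\nu-2L}\langle s\rangle^{-2})$, so $|q^wv(y)|\le C\langle y\rangle^\nu$. The identities
\[
y\,q^wv=q^w(yv)+i(\partial_\eta q)^wv,\qquad \partial_y(q^wv)=q^w(\partial_yv)+(\partial_yq)^wv
\]
express $y^k\partial_y^lq^wv$ as a finite sum of terms of the same type as $q^wv$. Hence $|y^k\partial_y^lq^wv|\le C_{kl}\langle y\rangle^\nu$ for all $k$ and $l$. Since $k$ is arbitrary, the lemma follows.
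\end{proof}

\begin{lemm}[Borel]\label{lem:borel}
Let $X=\Sch$ or $X=\RR$, and let $f_0,f_1,\ldots\in X$. There is a family $f(t)\in X$, $0<t<1$, with $f(t)=\sum_{i<N}t^if_i+\OO_X(t^N)$ for every $N$.
\end{lemm}

\begin{proof}
Let $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$ be seminorms defining the topology of $X$. Choose $1=\varepsilon_0>\varepsilon_1>\cdots\to0$ with $\varepsilon_i\|f_i\|_i\le2^{-i}$ for $i\ge1$. Let $f(t)$ be the finite sum of the terms $t^if_i$ with $t<\varepsilon_i$. Given $N$ and $p$, put $L=\max(N,p)$. For $t<\varepsilon_L$,
\[
\Big\|f(t)-\sum_{i\le L}t^if_i\Big\|_p\le\sum_{i>L}t^{i-1}\varepsilon_i\|f_i\|_i\le t^L,
\]
and the terms with $N\le i\le L$ are $\OO_X(t^N)$. For $t\ge\varepsilon_L$ only terms with $i<L$ occur in $f(t)$, and the estimate is immediate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFW} S.~Becker, S.~Fujii\'e and J.~Wittsten, \emph{Bohr--Sommerfeld rules for systems}, arXiv:2508.21013.

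\bibitem{BW} S.~Becker and J.~Wittsten, \emph{Semiclassical quantization conditions in strained moir\'e lattices}, arXiv:2206.03349. Numbers refer to the revised arXiv version.

\bibitem{Bloch} C.~Bloch, \emph{Sur la th\'eorie des perturbations des \'etats li\'es}, Nuclear Phys. \textbf{6} (1958), 329--347.

\bibitem{BDPT} C.~Brouder, G.~H.~E.~Duchamp, F.~Patras and G.~Z.~T\'oth, \emph{The Rayleigh--Schr\"odinger perturbation series of quasi-degenerate systems}, arXiv:1011.1751.

\bibitem{HR} B.~Helffer and D.~Robert, \emph{Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 291--331.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{HC} J.~O.~Hirschfelder and P.~R.~Certain, \emph{Degenerate R-S perturbation theory}, Report WIS-TCI-500, Theoretical Chemistry Institute, University of Wisconsin, 1973.

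\bibitem{HP} W.~Hunziker and C.-A.~Pillet, \emph{Degenerate asymptotic perturbation theory}, Comm. Math. Phys. \textbf{90} (1983), 219--233.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KS} M.~Klein and E.~Schwarz, \emph{An elementary approach to formal WKB expansions in $\RR^n$}, Rev. Math. Phys. \textbf{2} (1990), 441--456.

\bibitem{LR} M.~Ludewig and E.~Rosenberger, \emph{Asymptotic eigenfunctions for Schr\"odinger operators on a vector bundle}, arXiv:1309.4178.

\bibitem{Simon} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Nondegenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem{TM} A.~Timmel and E.~J.~Mele, \emph{Dirac-Harper theory for one-dimensional moir\'e superlattices}, Phys. Rev. Lett. \textbf{125} (2020), 166803.

\bibitem{Zworski} M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics \textbf{138}, Amer. Math. Soc., 2012.

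\end{thebibliography}

\end{document}
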